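# Thurston's theorem on balanced graphs in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston characterized the planar 4-valent graphs that are preimages of a Jordan curve through the critical values of a branched cover. His criterion tests one directed simple closed curve at a time. We characterize such preimages on every closed oriented surface, with arbitrary valences and any bound on the number of critical values. In genus $g$ it suffices to test $4^g$ curves at a time, and exponentially many are necessary. Thurston's face-counting inequalities are insufficient in every positive genus, contrary to a statement in the literature. A sharper family of such inequalities is sufficient exactly in genus 0 and 1. Recognition is polynomial in each fixed genus and NP-complete in general.

## 1. Introduction

### Setting

Let $S$ be a closed connected oriented surface of genus $g$. A *checkerboard graph* is a finite graph $\Gamma=(V,E)$ embedded in $S$, with $E\ne\emptyset$, whose faces are open discs coloured blue and white so that every edge separates the two colours. Loops and multiple edges are allowed. Direct each edge so that its blue face is on the left. A *circuit* is a directed simple closed curve $\gamma$ in $\Gamma$, and $|\gamma|$ is its number of edges.

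Call $\Gamma$ a *net* if $\Gamma=f^{-1}(\Sigma)$ for an orientation-preserving branched cover $f:S\to S^2$ and a Jordan curve $\Sigma$ containing its critical values. Call it a *$q$-net* if one can also arrange $|f(V)|\le q$. If $\Gamma$ has no 2-valent vertices, then $f(V)$ is exactly the set of critical values.

Put $\varepsilon(F)=1$ for a blue face and $\varepsilon(F)=-1$ for a white face. Extend $\varepsilon$ linearly to integer 2-chains and call it the *excess*. We identify a set of faces with its sum. A *positive region* is a nonempty proper set $R$ of faces such that every edge between $R$ and its complement has its blue face in $R$. Thus $R$ lies on the left of all its boundary edges.

We say that $\Gamma$ is *Thurston-balanced* if

- every face is bounded by a circuit,
- $\varepsilon(S)=0$, and
- $\varepsilon(R)>0$ for every positive region $R$.

### Previous results

Thurston proved that a 4-valent graph on the sphere is a net if and only if it is Thurston-balanced. He needed the last condition only for the left sides of circuits; see Koch and Tan Lei [KT, Theorem 1.1].

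Tomasini [T] treated all branched self-covers of the sphere, using a different graph model. Alvarez-Parrilla and Muciño-Raymundo [AM] gave Hall-type criteria for functions with $q$ singular values on simply connected surfaces.

The most general statement I know for closed surfaces is due to Nascimento [N1, N2]. He allows all valences, extends local balance to positive genus, and states that global and local balance characterize nets in every genus. Theorem C(1) below shows that for $g\ge1$ it is not enough to require more blue than white faces, even in every positive region. So that statement needs correcting in positive genus. Its planar case is unaffected. The step of Thurston's proof that does not carry over is the labelling of the vertices, which uses $H^1(S^2)=0$.

### New results

Let $\gamma_1,\dots,\gamma_k$ be circuits, with union $H$. A *winding assignment* for this family is an integer function $w$ on the edges of $H$ such that
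$$w(\partial U)=\varepsilon(U)\qquad\text{for every component }U\text{ of }S\setminus H.$$
Here $w(\partial U)$ is the sum of $w$ over the edges with $U$ on the left, minus the sum over those with $U$ on the right. This notion involves only the position of the circuits in $S$ and the face counts of their complementary regions.

**Theorem A.** *Let $\Gamma$ be a checkerboard graph of genus $g$.*

1. *$\Gamma$ is a net if and only if every family of at most $4^g$ circuits $\gamma_i$ has a winding assignment with all $w(\gamma_i)>0$. The cover can then be chosen injective on $V$.*
2. *$\Gamma$ is a $q$-net if and only if every family of at most $4^g$ circuits $\gamma_i$ has a winding assignment with all $q\,w(\gamma_i)\ge|\gamma_i|$.*
3. *For every $g\ge4$, statement (1) becomes false if $4^g$ is replaced by a number smaller than $2^{\lfloor g/4\rfloor}$, even for Thurston-balanced graphs.*

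For $g=0$ we test a single circuit $\gamma$, with left side $U_\gamma$. A winding assignment exists exactly when $\varepsilon(S)=0$, and then $w(\gamma)=\varepsilon(U_\gamma)$. So (1) contains Thurston's theorem, and shows that his hypothesis on the faces is redundant. By (2), the least number of critical values realizing a planar net without 2-valent vertices is $\max_\gamma\lceil|\gamma|/\varepsilon(U_\gamma)\rceil$.

On the torus there is a pure face-counting criterion. Call $\Gamma$ *strongly balanced* if, for all integer 2-chains $D$,
$$\varepsilon(D)\ge k\quad\text{whenever }\partial D\text{ is a sum of }k\ge0\text{ circuits (repetitions allowed).}$$
In every genus,
$$\text{net}\ \Longrightarrow\ \text{strongly balanced}\ \Longrightarrow\ \text{Thurston-balanced}.\tag{1}$$

**Theorem B.** *For a checkerboard graph $\Gamma$ on the torus, the following are equivalent.*

1. *$\Gamma$ is a net.*
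2. *$\Gamma$ is strongly balanced.*
3. *$\Gamma$ is Thurston-balanced and satisfies these three conditions:*
   - *(a) the boundary of every positive region of excess 1 is a single circuit;*
   - *(b) the boundary of a positive region of excess 2 is never a sum of three or more circuits;*
   - *(c) the boundaries of any two nested positive regions of excess 1 visit their common vertices in the same cyclic order.*

Neither face-counting criterion extends further.

**Theorem C.**

1. *In every genus $g\ge1$ there is a 4-valent Thurston-balanced graph that is not a net.*
2. *In every genus $g\ge2$ there is a strongly balanced graph that is not a net.*
3. *For each fixed $g$, nets of genus $g$ can be recognized in polynomial time. With unrestricted genus the problem is NP-complete, even for 4-valent Thurston-balanced graphs.*

A violation of Thurston's criterion is a short, easily checked proof that a graph is not a net. By (3), no criterion with this property works uniformly in all genera unless NP = coNP.

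### Sources and cited tools

Describing a cover by the lengths of the images of its edges is an idea found in [EG] and [KT, §3]. The polytope of Section 4 is the matching polytope of dimer theory; see [Br], which also contains the Hall argument used there. The relation between its interior lattice points and matchings that meet every circuit is familiar for torus dimers [Bo, DOR]. Integer points in polytopes of homology classes were used for graph colouring in [BDHL].

Besides Hall's marriage theorem, we use the following published results.

- **Doignon's theorem [D].** A finite family of convex sets in $\mathbb R^n$ has a common point in $\mathbb Z^n$ if every subfamily of at most $2^n$ members has one.
- **Total unimodularity [S, Ch. 19].** Let $M$ be the vertex–edge incidence matrix of a bipartite graph, and suppose $P=\{x\ge0: Mx=\mathbf 1\}$ is nonempty. Then $P$ has integer vertices. For an integer vector $z$, we have $\min_{x\in P}z\cdot x=\max\{\mathbf 1\cdot u:M^{T}u\le z\}$, and an integer $u$ attains the maximum.
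- **Lattice polygons [R].** Up to an affine automorphism of $\mathbb Z^2$, a two-dimensional convex lattice polygon without interior lattice points either lies in $[0,1]\times\mathbb R$ or is the triangle with vertices $(0,0),(2,0),(0,2)$.
- **Lenstra's theorem [L, §5].** Feasibility of a mixed integer linear program with a fixed number of integer variables is decidable in polynomial time.
- **Cyclic ordering [GM].** It is NP-complete to decide whether a finite set has a cyclic order compatible with a given list of cyclically ordered triples.

## 2. Weightings

For a face $F$, let $c_F$ be the sum of its edges, so that $\partial F=\varepsilon(F)c_F$. A *weighting* is a vector $x\in\mathbb R^E$ with $x(c_F)=1$ for every face. Equivalently,
$$x(\partial D)=\varepsilon(D)\qquad\text{for every 2-chain }D.\tag{2}$$
It is *positive* if $x(e)>0$ for all edges $e$.

For $p\in\mathbb R^V$ put $\delta p(e)=p(\operatorname{head}e)-p(\operatorname{tail}e)$. Adding $\delta p$ to a weighting does not change its values on 1-cycles. We say that $x$ has *integer periods* if it takes integer values on all integer 1-cycles of $\Gamma$. This holds exactly when $x=w+\delta p$ for an integer weighting $w$: choose $p$ so that $x-\delta p$ vanishes on a spanning tree.

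We often use the fact that a nonnegative integer 1-cycle is a sum of circuits.

**Lemma 1.** *The following are equivalent.*

- *(i) $\Gamma$ is a net.*
- *(ii) $\Gamma$ has a positive weighting with integer periods.*
- *(iii) Every face is bounded by a circuit, and some injection $\theta:V\to\mathbb R/\mathbb Z$ preserves the cyclic order of the vertices on each of these circuits.*

*In this case the cover can be chosen injective on $V$. Moreover, $\Gamma$ is a $q$-net if and only if the weighting in (ii) can be chosen with values in $\frac1q\mathbb Z$.*

*Proof.* (i)⇒(ii). Let $\Gamma=f^{-1}(\Sigma)$, with $f$ of degree $d$. Each face is an unbranched cover of one of the two discs of $S^2\setminus\Sigma$, so it maps homeomorphically. Adjacent faces map to different discs. Hence there are $d$ faces of each colour, and we can orient $\Sigma$ so that $f$ preserves the direction of every edge.

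Identify $\Sigma$ with $\mathbb R/\mathbb Z$. If $|f(V)|\le q$, do this so that $f(V)\subset\frac1q\mathbb Z/\mathbb Z$. Let $x(e)>0$ be the length of the path $f|_e$. Then $x$ has integer periods. The $d$ positive integers $x(c_F)$ for the faces of one colour sum to $d$, so each equals 1.

(ii)⇒(i). Give each edge $e$ length $x(e)$. Integrating signed length from a base vertex defines a map $\phi:\Gamma\to\mathbb R/\mathbb Z$, since the periods are integers. Regard $\mathbb R/\mathbb Z$ as the equator $\Sigma$ of $S^2$.

The surface $S$ is obtained from $\Gamma$ by attaching one closed disc for each face. Since $x$ is positive and $x(c_F)=1$, the map $\phi$ sends the boundary circle of each disc homeomorphically onto $\Sigma$. Extend by coning, sending blue discs to the left hemisphere and white discs to the right one. The resulting map $f$ is an orientation-preserving local homeomorphism off $V$. At a vertex of valence $2k$ it has the form $z\mapsto z^k$. So $f$ is a branched cover with $f^{-1}(\Sigma)=\Gamma$. If $x$ has values in $\frac1q\mathbb Z$, then $|f(V)|\le q$.

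(ii)⇒(iii). Adding a small generic $\delta p$ to $x$ makes $\phi$, and hence $f$, injective on $V$. Since $\phi$ maps each boundary walk homeomorphically onto $\Sigma$, that walk is a circuit. Take $\theta=\phi|_V$.

(iii)⇒(ii). Let $x(e)\in(0,1]$ be the length of the positive arc from $\theta(\operatorname{tail}e)$ to $\theta(\operatorname{head}e)$. ∎

*Proof of the implications (1).* A weighting as in (ii) has $x(\gamma)\ge1$ on every circuit. By (2), nets are therefore strongly balanced.

Now let $\Gamma$ be strongly balanced. Taking $D=\pm S$ gives $\varepsilon(S)=0$. Taking $D=\varepsilon(F)F$ shows that $c_F$ is a single circuit. If $R$ is a positive region, then $\partial R$ is nonnegative and nonzero, so $\varepsilon(R)\ge1$. ∎

The next lemma is the standard shortest-path argument.

**Lemma 2.** *If $a\in\mathbb R^E$ satisfies $a(\gamma)\ge0$ for all circuits, then $a+\delta p\ge0$ for some $p$. If $a$ is integral, $p$ can be chosen integral.*

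*Proof.* Let $-p(v)$ be the least $a$-length of a directed walk, possibly empty, ending at $v$. The minimum exists because no circuit has negative length. Then $-p(\operatorname{head}e)\le-p(\operatorname{tail}e)+a(e)$. ∎

**Lemma 3.** *$\Gamma$ is a $q$-net if and only if some integer weighting $w$ satisfies $q\,w(\gamma)\ge|\gamma|$ for all circuits. It is a net if and only if it is a $|V|$-net, and if and only if some integer weighting is positive on all circuits.*

*Proof.* For a $q$-net, Lemma 1 gives a weighting $x=w+\delta p\ge1/q$ with $w$ integral. Then $w(\gamma)=x(\gamma)\ge|\gamma|/q$.

Conversely, apply Lemma 2 to $a=qw-\mathbf 1$. This gives an integral $p$ with $x=w+\delta p/q\ge1/q$. By Lemma 1, $\Gamma$ is a $q$-net.

Every net is a $|V|$-net by definition. Since $1\le|\gamma|\le|V|$, the inequality for $q=|V|$ just says that the integer $w(\gamma)$ is positive. ∎

## 3. The criterion in every genus

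**Lemma 4.** *The winding assignments on a union $H$ of circuits are exactly the restrictions to $H$ of the integer weightings. In particular, taking $H=\emptyset$, an integer weighting exists if and only if $\varepsilon(S)=0$.*

*Proof.* Restrictions are winding assignments by (2). Conversely, let $w$ be a winding assignment and $U$ a component of $S\setminus H$. The faces in $U$, joined across the edges not in $H$, form a connected graph. Choose a rooted spanning tree of it.

Put $w=0$ on the edges inside $U$ that the tree does not cross. Working from the leaves to the root, choose integers on the crossed edges so that $w(c_F)=1$ for every face of $U$ other than the root. The identity
$$\sum_{F\subset U}\varepsilon(F)\,w(c_F)=w(\partial U)=\sum_{F\subset U}\varepsilon(F)$$
then gives $w(c_F)=1$ at the root too. Do this for every $U$. ∎

Suppose $\varepsilon(S)=0$. Let $\mathcal A$ be the space of real weightings modulo the vectors $\delta p$, and let $\Lambda\subset\mathcal A$ be the image of the integer weightings.

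Differences of weightings are exactly the cellular 1-cocycles of $S$. Hence $\mathcal A$ is an affine space over $H^1(S;\mathbb R)$, and $\Lambda$ is one orbit of $H^1(S;\mathbb Z)$. Thus
$$(\mathcal A,\Lambda)\cong(\mathbb R^{2g},\mathbb Z^{2g}).$$
Each 1-cycle $z$ defines an affine function $y\mapsto y(z)$ on $\mathcal A$. Its linear part is evaluation on the homology class of $z$.

**Proof of Theorem A(1) and A(2).** Necessity in (2) follows from Lemmas 3 and 4.

Conversely, assume the condition in (2). By Lemma 4, $\varepsilon(S)=0$. Consider the finitely many convex sets
$$K_\gamma=\{y\in\mathcal A:\ q\,y(\gamma)\ge|\gamma|\},$$
one for each circuit. By Lemma 4, any $2^{2g}$ or fewer of them have a common point in $\Lambda$. By Doignon's theorem, all of them do. By Lemma 3, $\Gamma$ is a $q$-net.

Statement (1) is the case $q=|V|$, with injectivity on $V$ supplied by Lemma 1. ∎

**Proof of Theorem C(3) for fixed genus.** Reject if $\varepsilon(S)\ne0$. Otherwise compute, in polynomial time, an integer weighting $w_0$ and integer cocycles $h_1,\dots,h_{2g}$ representing a basis of $H^1(S;\mathbb Z)$. By Lemma 1 with $q=|V|$, the graph is a net exactly when
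$$w_0(e)+\sum_jt_jh_j(e)+\delta p(e)\ge 1/|V|\qquad(e\in E)$$
has a solution with $t\in\mathbb Z^{2g}$ and $p\in\mathbb R^V$. Apply Lenstra's theorem. ∎

## 4. The matching polytope and the torus

The first three lemmas of this section hold in every genus.

**Lemma 5.** *Suppose every face is bounded by a circuit. Then $\Gamma$ is Thurston-balanced if and only if it has a positive weighting.*

*Proof.* By (2), a positive weighting gives $\varepsilon(S)=0$ and $\varepsilon(R)=x(\partial R)>0$ for positive regions $R$.

Conversely, let $\Gamma$ be Thurston-balanced. Let $X$ be a nonempty proper subset of the white faces, and $Y$ the set of their blue neighbours. Then $X\cup Y$ is a positive region, so $|Y|\ge|X|+1$. Hall's condition therefore still holds in the bipartite dual graph after we delete the two faces at any given edge. So every edge belongs to a perfect matching of the dual graph. The average of the indicator vectors of all perfect matchings is a positive weighting. ∎

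Let $P$ be the polytope of nonnegative weightings and $N$ its image in $\mathcal A$.

**Lemma 6.** *If $\Gamma$ is Thurston-balanced, then $N$ is a $2g$-dimensional polytope with vertices in $\Lambda$. Moreover, $\Gamma$ is a net if and only if the interior of $N$ meets $\Lambda$.*

*Proof.* By total unimodularity, applied to the dual graph, the vertices of $N$ lie in $\Lambda$. By Lemma 2,
$$N=\{y\in\mathcal A:\ y(\gamma)\ge0\text{ for all circuits }\gamma\}.$$
A positive weighting satisfies all these inequalities strictly. So the interior of $N$ is nonempty and is defined by the strict inequalities. Apply Lemma 3. ∎

**Lemma 7.** *Let $\Gamma$ be Thurston-balanced. Let $\ell$ be an affine function on $\mathcal A$ that is integral on $\Lambda$ and nonnegative on $N$. Then there is a sum of circuits $c$ with $\ell(y)=y(c)$ for all $y$.*

*Proof.* The linear part of $\ell$ is integral on $H^1(S;\mathbb Z)$, so it is evaluation on an integer cycle $z$. Then $\ell(y)-y(z)$ is an integer constant. Fix a face $F_0$. After adding a multiple of $c_{F_0}$ to $z$, we have $\ell(y)=y(z)$.

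Put $\mu=\min_{x\in P}x(z)\ge0$. Total unimodularity gives integers $u_F$ with $\sum u_Fc_F\le z$ and $\sum u_F=\mu$. Then
$$c=z-\sum_Fu_Fc_F+\mu\,c_{F_0}$$
is a nonnegative integer cycle, and $y(c)=y(z)$ for all $y$. ∎

**Proof of Theorem B.** A net is strongly balanced by (1). It is therefore Thurston-balanced and satisfies (a) and (b). By (2), the cover maps the boundary circuit of a positive region of excess 1 once around $\Sigma$, preserving direction. This gives (c).

It remains to show that a Thurston-balanced graph that is not a net fails both statement 2 and statement 3.

By Lemma 6, $N$ is a lattice polygon without interior lattice points. Choose lattice coordinates $(s,t)$ as in the classification of such polygons. In the strip case take the $k=2$ functions $s$ and $1-s$. In the triangle case take the $k=3$ functions $s$, $t$ and $2-s-t$. In both cases we have nonzero affine functions $\ell_1,\dots,\ell_k$, integral on $\Lambda$ and nonnegative on $N$, with
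$$\ell_1+\dots+\ell_k=k-1.$$

By Lemma 7, $\ell_i(y)=y(c_i)$, where $c_i$ is a nonempty sum of circuits. Put $c=\sum c_i$. Since $y(c)$ is constant on $\mathcal A$ and $H_1(S;\mathbb Z)$ is torsion-free, $c=\partial D$ for an integer 2-chain $D$. By (2),
$$\varepsilon(D)=k-1,\qquad\text{while }\partial D\text{ is a sum of at least }k\text{ circuits}.\tag{3}$$
So $\Gamma$ is not strongly balanced.

Add a multiple of $S$ to $D$ so that its least coefficient is 0. This preserves (3). For $1\le j\le m=\max_FD_F$, let $R_j$ be the set of faces with coefficient at least $j$. Since $\partial D\ge0$, at every edge the blue coefficient is at least the white one. So each $R_j$ is a positive region. We have $D=\sum R_j$ and $\varepsilon(R_j)\ge1$, whence $1\le m\le k-1\le2$.

If $m=1$, then (3) contradicts (a) or (b).

If $m=2$, then $k=3$, and $R_2\subset R_1$ both have excess 1. Suppose (a) and (c) hold. Then the vertices of the circuits $\partial R_1$ and $\partial R_2$ can be placed injectively on $\mathbb R/\mathbb Z$, respecting both cyclic orders: place the common vertices first and then insert the others. Give each edge of these circuits the length of the corresponding positive arc. Both circuits have length 1, and every circuit in their union has positive integer length. So $\partial R_1+\partial R_2$ is not a sum of three or more circuits. This contradicts (3). ∎

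For example, suppose that all faces of a checkerboard graph on the torus are $k$-gons and that no circuit has fewer than $k$ edges. The constant weighting $1/k$ shows that the graph is strongly balanced, so it is a net. The second example below shows that this fails in genus 2.

## 5. Two examples

We use the following gluing principle. Suppose that the edges of a connected directed graph are partitioned into blue circuits, and also into white circuits. Attach a disc along each of these circuits. The *link* of a vertex is the graph on its incident edges in which each corner of a disc joins its two edges. If every link is a single cycle, the result is a closed surface. Orient the blue discs along their boundaries and the white discs against them. This orients the surface and makes the graph a checkerboard graph.

### Proof of Theorem C(1) for $g=1$

Cut each unit square of $\mathbb R^2/2\mathbb Z^2$ along its diagonal of slope 1. Colour the lower triangles blue and the upper ones white. Each triangle has three distinct vertices, and $x\equiv1/3$ is a weighting. By Lemma 5 the graph is Thurston-balanced.

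Let $T$ be the blue triangle with vertices $(0,0),(1,0),(1,1)$. The triangle $-T$ is white and has the same three vertices on the torus. At each of them, $T$ and $-T$ occupy opposite corners. Blue boundaries run counterclockwise and white ones clockwise, so $T$ and $-T$ visit these vertices in opposite cyclic orders.

All four vertices have valence 6. At each, choose a pair of opposite corners, taking those of $T$ and $-T$ at the three vertices of $T$. Opposite corners have different colours. Stretch each vertex into an edge separating the two chosen faces.

The result is a 4-valent checkerboard graph with eight vertices, whose faces are bounded by circuits. Adjacent faces remain adjacent, so each positive region of the new graph was a positive region of the old one. Hence the new graph is Thurston-balanced. The faces $T$ and $-T$ now traverse three disjoint common edges in opposite cyclic orders. By Lemma 1(iii), the graph is not a net. ∎

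The case $g\ge2$ is proved in Section 6.

### Proof of Theorem C(2)

Take vertices $m_j,n_j,p_j,r_j,t_j$ for $j\in\mathbb Z/6$, with the identifications
$$p_{j+3}=p_j,\qquad r_{j+3}=r_j,\qquad t_0=t_2=t_4.$$
There are $6+6+3+3+4=22$ vertices. Take the following 24 directed quadrilaterals.

| Colour | Face | Range |
|---|---|---|
| blue | $A_j=(p_j,n_j,p_{j+1},m_j)$ | all $j$ |
| blue | $C_j=(n_j,t_j,n_{j-1},t_0)$ | $j$ odd |
| blue | $L_j=(r_j,m_j,r_{j+1},m_{-j-1})$ | $j$ even |
| white | $H_j=(n_{j-1},p_j,n_j,t_j)$ | all $j$ |
| white | $K_j=(m_j,p_j,m_{j+2},r_j)$ | $j$ even |
| white | $K_j=(m_j,p_j,m_{j+2},r_{-j})$ | $j$ odd |

Each of the 48 directed edges that occur lies in exactly one blue and one white quadrilateral. The links are the following single cycles, where an edge is named by its other endpoint.

| Vertex | Link |
|---|---|
| $p_j$ | $n_j,m_j,m_{j+2},n_{j+2},n_{j+3},m_{j+3},m_{j+5},n_{j+5}$ |
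| $n_j$ | $p_j,p_{j+1},t_{j+1},t_j$ |
| $m_j$, $j$ even | $p_j,p_{j+1},r_{j+1},r_j$ |
| $m_j$, $j$ odd | $p_j,p_{j+1},r_{-j-1},r_{-j}$ |
| $r_j$, $j=0,2,4$ | $m_j,m_{j+2},m_{3-j},m_{5-j}$ |
| $t_0$ | $n_0,n_1,n_2,n_3,n_4,n_5$ |
| $t_j$, $j$ odd | $n_{j-1},n_j$ |

We obtain a checkerboard graph on a surface of Euler characteristic $22-48+24=-2$, so of genus 2.

*It is strongly balanced.* The underlying undirected graph is simple and bipartite, with the $m_j$ and $n_j$ forming one class. So every circuit has at least four edges. The weighting $x\equiv1/4$ is therefore at least 1 on every circuit, and (2) gives strong balance.

*It is not a net.* Suppose $x$ is a positive weighting with integer periods. Let $s_j$ be the weight of the path $p_j\to n_j\to p_{j+1}$. This path is a proper part of the boundary of $A_j$, so $0<s_j<1$.

The paths with indices $j$ and $j+3$ have the same endpoints. Hence $s_j-s_{j+3}$ is an integer, and so $s_j=s_{j+3}$. The paths with indices $0,1,2$ form a circuit, so $s_0+s_1+s_2$ is an integer. Thus $s_0+\dots+s_5$ is an even integer.

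On the other hand, the sum of the six paths is the chain $\sum_jc_{H_j}-\sum_{j\text{ odd}}c_{C_j}$. Its weight is $6-3=3$, a contradiction.

*Higher genus.* Take a blue face with edges $e_1e_2e_3e_4$, and add a parallel copy $e_i'$ of each $e_i$. Replace the face by two blue faces $e_1e_2'e_3e_4'$ and $e_1'e_2e_3'e_4$ and one white face $e_1'e_2'e_3'e_4'$.

In the links, the corner joining $e_i$ to $e_{i+1}$ becomes the path $e_i,e_{i+1}',e_i',e_{i+1}$. So we again have a surface. Its Euler characteristic has dropped by 2. All faces are still quadrilaterals and all circuits still have at least four edges, so the graph is strongly balanced. The cyclic orders required in Lemma 1(iii) are unchanged, so it is not a net. Repeating this step gives every genus $g\ge2$. ∎

## 6. Graphs from cyclic words

Let $\mathcal W$ be a list of $m$ cyclic words in a finite alphabet $X$, of total length $L$. Assume that each word has length at least 2 and no repeated letter. Assume also that every letter is used and that the incidence graph of letters and words is connected. Call $\mathcal W$ *orderable* if some cyclic order on $X$ induces the given cyclic order on each word.

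Define a directed graph $\Gamma(\mathcal W)$ with two vertices $a^-,a^+$ for each letter $a$. For each occurrence of $a$ in a word $t$, with next letter $b$, add two edges:

- a *slit edge* $e_{a,t}$ from $a^-$ to $a^+$;
- a *connecting edge* from $a^+$ to $b^-$, belonging to $t$.

For each $a$, choose a permutation $\pi_a$ of the words containing $a$ that is a single cycle. Each word $t$ gives one blue and one white circuit. Both use the connecting edges of $t$. At a letter $a$, the blue circuit uses $e_{a,t}$ and the white one uses $e_{a,\pi_a(t)}$.

**Lemma 8.** *$\Gamma(\mathcal W)$ is a Thurston-balanced checkerboard graph of genus $L-m-|X|+1$. It is a net if and only if $\mathcal W$ is orderable. If $a$ occurs in $k$ words, then $a^\pm$ have valence $2k$.*

*Proof.* In the link of $a^\pm$, the connecting edge of $t$ is joined to $e_{a,t}$ and to $e_{a,\pi_a(t)}$. Since $\pi_a$ is a single cycle, the link is one cycle of length $2k$. So the gluing principle applies. The Euler characteristic is $2|X|-2L+2m$, which gives the genus.

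Give every slit edge a small weight $\eta>0$, and every connecting edge of a word $t$ the weight $1/|t|-\eta$. This is a positive weighting, so Lemma 5 applies.

An injection as in Lemma 1(iii), restricted to the vertices $a^-$, orders $\mathcal W$. Conversely, given an ordering of $\mathcal W$, place the vertices $a^-$ in that order and put each $a^+$ immediately after $a^-$. ∎

### Proof of Theorem C(1) for $g\ge2$

Take the two words $(0,1,\dots,g)$ and $(g,\dots,1,0)$. They have at least three letters, so the list is not orderable. By Lemma 8, its graph is 4-valent, Thurston-balanced, of genus $g$, and not a net. ∎

### Proof of Theorem A(3)

Write $g=4n+r$ with $n\ge1$ and $0\le r\le3$. Use the letters $o$ and $u_i,a_i,b_i,a_i',b_i'$ for $i\in\mathbb Z/n$. Take the words
$$(a_i,b_i,a_i',b_i'),\qquad(o,b_i,u_{i+1},a_{i+1}),\qquad(o,b_i',u_{i+1},a_{i+1}')\qquad(i\in\mathbb Z/n),$$
together with $r$ copies of $(o,u_0)$. The genus is
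$$(12n+2r)-(3n+r)-(5n+1)+1=g.$$

*The graph is not a net.* Suppose there is a compatible cyclic order, and read it as a linear order starting at $o$. Then $u_i<a_i,a_i'$ and $b_i,b_i'<u_{i+1}$. The cyclic word $(a_i,b_i,a_i',b_i')$ has exactly one descent, so $a_i<b_i$ or $a_i'<b_i'$. In either case $u_i<u_{i+1}$. This cannot hold for all $i\in\mathbb Z/n$.

*Small families of circuits pass the test.* Let $s$ be a choice, for each $i$, of one of the two pairs $(a_i,b_i)$ and $(a_i',b_i')$. Put $w_s=1$ on the connecting edges of the chosen pairs and on all edges entering $o^-$. Put $w_s=0$ elsewhere. Every face has exactly one edge of weight 1, so $w_s$ is a nonnegative integer weighting.

Let $\gamma$ be a circuit with $w_s(\gamma)=0$. It avoids the letter $o$. Suppose $(a_i,b_i)$ is chosen. The connecting edges leaving $a_i$ go to $b_i$ or $o$, and those entering $b_i$ come from $a_i$ or $o$. So $\gamma$ avoids both $a_i$ and $b_i$. The same argument applies to a chosen primed pair.

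The connecting edges among the remaining letters form a single directed cycle through all the $u_i$ and all the unchosen pairs. So $\gamma$ visits exactly these letters, and therefore $\gamma$ determines $s$.

There are $2^n$ choices of $s$, and each circuit has weight zero for at most one of them. For any family of fewer than $2^n$ circuits, some $w_s$ is thus positive on the whole family. By Lemma 4, its restriction is a winding assignment. ∎

### Reduction to valence 4

**Lemma 9.** *Let $\Gamma$ be Thurston-balanced, with a vertex $v$ of valence $2k\ge6$. One can replace $v$, in polynomial time, by $O(k^2)$ vertices of valence 4 so that the resulting graph $\Gamma'$, on a new surface, is Thurston-balanced and is a net if and only if $\Gamma$ is.*

*Proof.* Since the faces are bounded by circuits, there is no loop at $v$, and the $2k$ faces at $v$ are distinct. Number the incoming edges $e_1,\dots,e_k$ and the outgoing edges $e_1',\dots,e_k'$ so that the blue faces pass from $e_i$ to $e_i'$. The white faces pass from $e_i$ to $e'_{\sigma(i)}$ for some permutation $\sigma$.

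Call the sequence of transpositions
$$(1\,2),(1\,3),\dots,(1\,k),(1\,k),\dots,(1\,3),(1\,2)$$
a *block*. Its product is the identity. Let $\tau_1,\dots,\tau_r$ consist of $k+1$ blocks followed by at most $k-1$ further transpositions, chosen so that $\tau_r\circ\dots\circ\tau_1=\sigma$.

Replace $v$ by vertices $v_1,\dots,v_r$ and $k$ edge-disjoint directed *strands*. Strand $i$ starts with $e_i$, visits in increasing order the $v_j$ for which $\tau_j$ moves $i$, and ends with $e_i'$. Blue boundaries follow the strands. White boundaries change strand at every $v_j$ they meet, so they still lead from $e_i$ to $e'_{\sigma(i)}$.

Each new link is a 4-cycle, and all faces are still bounded by circuits. The faces of $\Gamma'$ correspond to those of $\Gamma$, and adjacent faces remain adjacent. So positive regions of $\Gamma'$ are positive regions of $\Gamma$, and $\Gamma'$ is Thurston-balanced.

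We now use Lemma 1(iii). If $\Gamma$ is a net, place $v_1,\dots,v_r$ consecutively at the position of $v$. This shows that $\Gamma'$ is a net.

Conversely, let $\theta$ be a suitable injection for $\Gamma'$, with values represented in $[0,1)$. Call an edge a *descent* if $\theta$ is smaller at its head than at its tail. Every face has exactly one descent, and the strands lie on $k$ blue faces. So in one of the $k+1$ blocks, no edge joining two vertices of the block is a descent.

Let $z$ be the vertex of the first transposition $(1\,k)$ in that block. Strand 1 visits all vertices of the block in order. Hence the first vertex of each strand in the block has value at most $\theta(z)$, and the last has value at least $\theta(z)$.

Each of the $2k$ faces enters the block at the first vertex of some strand and leaves at the last vertex of some strand, with no descent in between. So this part of its boundary passes through the value $\theta(z)$. It follows that $\theta(z)$ lies in the open positive arc from the predecessor of $v$ to the successor of $v$ on the corresponding face of $\Gamma$. Setting $\theta(v)=\theta(z)$ gives the required injection for $\Gamma$. ∎

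### Proof of Theorem C(3) for unrestricted genus

The problem is in NP, because the cyclic order in Lemma 1(iii) is a certificate.

Take an instance of the cyclic ordering problem on a set $X$ with $|X|\ge3$, and regard its triples as words. Fix $o\in X$, and add two copies of the word $(o,a)$ for each $a\ne o$. These words impose no constraint. They make the list $\mathcal W$ connected and put every letter in at least two words.

By Lemma 8, $\Gamma(\mathcal W)$ is Thurston-balanced, has all valences at least 4, and is a net exactly when the instance is solvable. Apply Lemma 9 to each vertex of valence at least 6; each application leaves the other valences unchanged. This is a polynomial reduction of cyclic ordering to the recognition of nets among 4-valent Thurston-balanced graphs. ∎
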